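\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title{Vector distributions with infinite-dimensional symmetry algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\f}{\mathfrak f}
\newcommand{\fri}{\mathfrak i}
\newcommand{\fL}{\mathfrak L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\p}{\partial}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Vect}{\operatorname{Vect}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\gw}{\operatorname{growth}}

\newtheorem*{riqthm}{Riquier--Janet theorem}
\newtheorem*{carthm}{Cartan theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

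\begin{document}

\begin{abstract}
We describe, near a generic point, all real analytic vector distributions with an infinite-dimensional symmetry algebra. Such a distribution is either an extension of another distribution by a linear system of partial differential equations, or it is built explicitly from the jets of reparametrizations of the real or complex line. When the first normal form is not available, the symmetry algebra is the direct sum of a finite-dimensional algebra and finitely many copies of the algebras of vector fields on $\R$ and $\C$. When the symmetries depend on functions of $d$ variables, the linear system can be chosen so that its solutions depend on functions of at least $\lfloor d/2\rfloor$ variables. The proof rests on a structure theorem for arbitrary, possibly intransitive, analytic Lie pseudogroups.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the following question: what does a vector distribution $D\subset TM$ look like if its symmetry algebra $\sym(D)$ is infinite-dimensional? Two sources of examples are classical. The first is the superposition principle. The Cartan distribution of a linear system of partial differential equations is preserved by the addition of any solution, and contact systems on jet spaces are of this kind. The second is the Liouville equation $u_{xy}=e^u$, whose Cartan distribution is preserved by all reparametrizations of $x$ and of $y$. We show that in the analytic category these two mechanisms account for all examples.

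The standard approach to the question goes through the symbol of $D$, a graded nilpotent Lie algebra attached to each point. By Tanaka~\cite{tan}, the dimension of $\sym(D)$ does not exceed that of the prolongation of the symbol. Kruglikov~\cite{kru} removed the assumption that the symbol is constant. Doubrov and Radko~\cite{dr} determined all symbols with infinite-dimensional prolongation: over $\C$ the non-degenerate ones are special extensions of smaller algebras by a commutative ideal. They deduced a necessary condition for $\dim\sym(D)=\infty$, the existence of a complex \emph{weak characteristic}, and they left open the local description of the distributions themselves.

The symbol does not settle this problem. Every symbol of depth $2$ and corank $2$ is of infinite type~\cite{dr}, while large classes of distributions with these symbols have finite-dimensional symmetry algebras~\cite{kz}. Further sufficient conditions for finite dimensionality come from abnormal extremals~\cite{dz}. A complete answer is known in rank~$2$, where the only bracket-generating examples near a generic point are the contact systems on $J^k(\R,\R)$, see~\cite{ak,kru}.

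Our main result is Theorem~\ref{thm:2}. It answers the question in every rank and dimension, for real analytic distributions near a generic point, with no assumption on the symbol and no homogeneity assumption. There are two normal forms, which we call \emph{linear extensions} and \emph{Liouville extensions}. If $D$ is not a linear extension by a system with infinitely many independent solutions, then
\[
\sym(D)\cong\Vect(\R)^{a}\oplus\Vect(\C)^{b}\oplus\f,\qquad \dim\f<\infty .
\]
In particular, a distribution whose symmetries involve an arbitrary function of two variables is always a linear extension. We also obtain a necessary condition for $\dim\sym(D)=\infty$ that is not visible in the symbol (Corollary~\ref{cor:1}).

The normal forms come from Theorem~\ref{thm:1}, which concerns an arbitrary sheaf of Lie algebras of vector fields defined by linear analytic equations. It determines all such sheaves without large commutative subalgebras, and it estimates the size of a commutative subalgebra in all other cases.

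The main external ingredient is Cartan's classification of primitive infinite Lie algebras~\cite{car}. For transitive algebras of formal vector fields, the qualitative part of Theorem~\ref{thm:1} is close to Guillemin's Jordan--H\"older theory~\cite{gui}. Symmetry algebras of distributions are usually intransitive, however, and normal forms require convergent subalgebras rather than formal subquotients. Intransitive algebras that are primitive and infinite on each orbit were studied by Cartan, Morimoto~\cite{mor2} and Kiso~\cite{kiso}. Lemma~\ref{lem:prim} is a version of their results, which we prove in the form we need. Lemmas~\ref{lem:comm} and~\ref{lem:fin} have counterparts for differential algebraic groups, due to Cassidy~\cite{cas} and to Cassidy and Singer~\cite{cs}.

The last section contains examples. They show that neither normal form can be omitted, that all pairs $(a,b)$ occur, and that the estimate of the linear part is attained.

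\section{Riquier--Janet and Cartan theorems}
All manifolds, bundles, maps and coefficients below are real analytic, and $\K$ denotes $\R$ or $\C$. To \emph{shrink} $M$ means to replace it by a non-empty connected open subset. If a local property can be achieved by shrinking any given open subset of $M$, then it holds in a neighborhood of each point of an open dense set. We then say that it holds \emph{near a generic point}.

A \emph{linear system} on $M$ is the sheaf $\cS$ of analytic solutions of finitely many linear homogeneous partial differential equations. We use the following standard facts. See~\cite{janet,gol,mal} for completion to involution, compatibility conditions and existence of solutions, and~\cite{joh} for the dimension polynomial.

\begin{riqthm}
Let $\cS$ be a linear system on a connected manifold $M$, and let $T$, $T'$ be linear differential operators.
\begin{enumerate}
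\item[(R1)] There is an open dense set of \emph{regular} points, over which the $k$-jets of solutions form a vector bundle for every $k$. Its rank is a polynomial in $k$ for large $k$. At a regular point every formal solution is approximated to any order by convergent ones.
\item[(R2)] Denote the degree of this polynomial by $\gw\cS$. After shrinking $M$, the image sheaf $T(\cS)$ is a linear system, and
\[
\gw\cS=\max\bigl(\gw(\cS\cap\ker T),\ \gw T(\cS)\bigr).
\]
\item[(R3)] If $T'$ vanishes on $\cS\cap\ker T$, then after shrinking $M$ we have $T'=Q\circ T$ on $\cS$ for some differential operator $Q$.
\end{enumerate}
\end{riqthm}

The zero system has growth $0$ by convention. In classical language, $\gw\cS=d$ means that the general solution depends on functions of $d$ variables. The growth is positive as soon as one stalk of $\cS$ is infinite-dimensional, because finitely many independent germs remain independent at nearby regular points. Two systems with the same stalk at a common regular point coincide near that point.

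We shall also use \emph{analytic choice}. Consider a semialgebraic relation between the values of finitely many analytic functions on $M$ and an auxiliary point of a real algebraic variety. If it can be satisfied over a somewhere dense subset of $M$, then after shrinking $M$ the auxiliary point can be chosen analytically. This follows by stratifying a semialgebraic section~\cite{bcr}.

Spaces of formal power series carry the linearly compact topology, so continuous linear maps send closed subspaces to closed subspaces. A closed transitive algebra of formal vector fields is \emph{primitive} if its isotropy subalgebra is maximal. By a \emph{Cartan algebra} $\s$ we mean the algebra of all formal vector fields on $\K^n$, or of the divergence-free ($n\ge2$), Hamiltonian, or contact ($n\ge3$) ones. For $\K=\C$ the fields are holomorphic, and $\s$ is viewed as a real algebra acting on $\R^{2n}$.

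\begin{carthm}[\cite{car,mt,shn}]
Let $\g$ be a real infinite-dimensional primitive algebra. Then in suitable formal coordinates either $\g$ is a Cartan algebra $\s$, or $\s\subset\g\subset\s+\K\sum x_i\p_{x_i}$, where $\s$ is the divergence-free or the Hamiltonian algebra.
\end{carthm}

A Cartan algebra has no non-zero proper closed ideals. Its continuous endomorphisms commuting with $\ad\s$ are the multiplications by elements of $\K$. Its continuous derivations are $\K$-linear and have the form $\ad A$, where $A$ is a formal vector field on $\K^n$, see~\cite{mor1}.

\section{Lie equations of infinite type}
A \emph{Lie equation} is a linear system $L$ of vector fields that is closed under the bracket. The sheaf $\sym(D)$ is an example.

Suppose that the fields of $L$ are projectable along a submersion $q\colon M\to\bar M$. Those with zero projection form an ideal of $L$, called the \emph{kernel}. After shrinking, the projections form a Lie equation $\bar L$ on $\bar M$. Indeed, by (R2) the sections $dq(w)$ form a linear system on $M$. Its solutions are constant along the fibers and extend along them by analyticity, so its jet bundles are pulled back from~$\bar M$.

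Let $\Vect(\K)$ be the real Lie algebra of germs of fields $h(y)\p_y$ on $\K$, holomorphic if $\K=\C$. It is simple: a non-zero ideal contains a non-vanishing field, which is $\p_y$ in some coordinate, and $\ad\p_y$ is onto. Its commutative subalgebras have dimension at most $2$.

A \emph{Witt equation} on $M$ is given by a submersion $y\colon M\to\K$ and a linear differential operator $h\mapsto X_h$ from $\Vect(\K)$ to vector fields on $M$, such that
\[
X_hy=h(y),\qquad [X_h,X_g]=X_{hg'-h'g}.
\]
The equation consists of all fields $X_h$. Its stalks are isomorphic to $\Vect(\K)$, and its growth is~$1$.

\begin{thm}\label{thm:1}
Let $L$ be a Lie equation of growth $d$. Near a generic point exactly one of the following holds:
\begin{enumerate}
\item $L$ contains a commutative Lie equation whose growth is at least $\max(1,\lfloor d/2\rfloor)$;
\item $L=\cW_1\oplus\dots\oplus\cW_r\oplus\f$ is a direct sum of ideals, where $r\ge0$, the $\cW_i$ are Witt equations, and $\f$ is finite-dimensional.
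\end{enumerate}
\end{thm}

The proof is by induction on the dimension of the orbits. The first two lemmas pass from a quotient of $L$ back to $L$.

\begin{lem}\label{lem:comm}
Let $L'\subset L$ be Lie equations with $[L,L']\subset L'$ and $\gw L'<\gw L$. After shrinking, there is a Lie equation $C\subset L$ such that $\gw C=\gw L$ and $C\cap L'$ is commutative. If $[L,L]\subset L'$, then $C$ can be chosen commutative.
\end{lem}
\begin{proof}
Among all families of commuting, pointwise independent sections of $L'$ over open subsets of $M$, choose one, $v_1,\dots,v_k$, with $k$ maximal. Let $C$ be its centralizer in $L$. The operators $\ad v_i$ map $L$ to $L'$, so $\gw C=\gw L$ by (R2). By maximality, a germ of $C\cap L'$ has the form $\sum c^iv_i$, and then $v_jc^i=0$. Any two such fields commute. For the second statement, take the $v_i$ from $L$ instead of $L'$.
\end{proof}

\begin{lem}\label{lem:witt}
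Let $L$ be a Lie equation.
\begin{enumerate}
\item If a Witt equation $\cW$ is an ideal of $L$, then $L$ is the direct sum of $\cW$ and its centralizer, and the centralizer is a Lie equation.
\item Suppose that $L$ is projectable with kernel of growth $0$, and that a Witt equation $\bar\cW$ is an ideal of $\bar L$. After shrinking, $\bar\cW$ is the isomorphic image of a Witt equation that is an ideal of $L$.
\end{enumerate}
\end{lem}
\begin{proof}
When working in a stalk, we assume that $y=0$ at the base point and put $e_k=y^{k+1}\p_y$.

(1) A germ of $L$ induces a derivation $\delta$ of $\Vect(\K)$, continuous in the $y$-adic topology. We must show that it is inner. Subtracting inner derivations, we get first $\delta e_{-1}=0$ and then $\delta e_0=0$. Now $\delta$ preserves each eigenspace $\K e_k$ of $\ad e_0$. Since it commutes with $\ad e_{-1}$, we have $\delta(ce_k)=\lambda(c)e_k$ with $\lambda$ independent of $k$. The map $\lambda$ is an $\R$-linear derivation of $\K$, hence zero, and $\delta=0$ by continuity.

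The condition that $[w,X_h]=0$ for all $h$ amounts to finitely many equations for $w$, so the centralizer is a Lie equation.

(2) Let $\f$ be the kernel. Let $E$ consist of the fields of $L$ that project to $\bar\cW$ and commute with $\f$. It is an ideal of $L$, and its stalks have finite codimension in the preimage of $\bar\cW$. By simplicity, each stalk of $E$ maps onto $\Vect(\K)$, and the kernel $E\cap\f$ is central in $E$.

Write $\tilde h$ for any lift of $h\p_y$ to $E$, and put
\[
X_h=\tfrac12\bigl([\tilde1,\widetilde{yh}]-[\tilde y,\tilde h]\bigr).
\]
This is a lift of $h\p_y$ that does not depend on the choices. The operators $\ad\tilde1$ and $\ad\tilde y$ on $E$ vanish on the kernel of $w\mapsto wy$. So, by (R3), $h\mapsto X_h$ is a differential operator after shrinking.

By Whitehead's lemma the central extension splits over the semisimple algebra $\K e_{-1}+\K e_0+\K e_1$. For $k\ne0$ the space $\K e_k$ has a unique lift on which $\ad\tilde y$ acts by $k$. Comparing eigenvalues, we see that these lifts together form a homomorphic lift of the polynomial fields. Substituting it into the formula for $X_h$ shows that it coincides with $h\mapsto X_h$. Thus $[X_h,X_g]=X_{hg'-h'g}$ for polynomials, and hence for all $h$ and $g$. Finally, the fields $X_h$ make up $[E,E]$, which is an ideal of $L$.
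\end{proof}

Shrink $M$ so that all its points are regular for $L$. The values of $L$ then form an involutive distribution $V$. Choose coordinates $(x,z)$ in which $M$ is a product and the leaves of $V$, the \emph{orbits}, are $z=\mathrm{const}$. A \emph{fiber jet} of a field is a jet of its restriction to the orbit. Restricting the formal solutions at $p$ to the orbit, we obtain a closed transitive algebra $\g_p$, the \emph{fiber algebra}.

\begin{lem}\label{lem:spread}
Let $\tau$ be an analytic family of tensors on $V$, or of subspaces of $V$, along a transversal to the orbits. If $\tau$ is invariant under the linear isotropy algebras, then it extends locally to an $L$-invariant field.
\end{lem}
\begin{proof}
The flow of a section $v$ preserves $L$. Indeed, the image of $w\in L$ is analytic in time, and its Taylor coefficients are multiples of $(\ad v)^kw$.

Choose sections $v_1,\dots,v_m$ of $L$ framing $V$, put $\Phi_t=\exp(t_1v_1)\circ\dots\circ\exp(t_mv_m)$, and extend $\tau$ by the maps $\Phi_t$. Let $q$ lie on the image of the transversal under $\Phi_t$. The Lie derivative of $\tau$ along $w\in L_q$ vanishes at $q$ if $w(q)=0$, by the hypothesis. It also vanishes at $q$ for $w=(\p\Phi_t/\p t_i)\circ\Phi_t^{-1}$, by construction. Fields of these two kinds span $L_q$.
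\end{proof}

The next two lemmas treat the cases in which the induction stops.

\begin{lem}\label{lem:fin}
Suppose that the dimensions of the spaces of fiber jets of $L$ are bounded. After shrinking, $L$ contains a commutative Lie equation of the same growth.
\end{lem}
\begin{proof}
Assume that $d=\gw L>0$. Choose as many sections $v_1,\dots,v_s$ as possible whose fiber $k$-jets are pointwise independent for some $k$, shrinking $M$ as needed. For a germ $w\in L$, the fiber jets of all orders $\ge k$ are linear combinations of those of the $v_i$, with the same coefficients $c^i$. Differentiating the relation of order $k$ and comparing with the relation of order $k+1$, we get $c^i=c^i(z)$. Thus $w=\sum c^i(z)v_i$.

Let $K$ be the field of fractions of the analytic functions of $z$. The $v_i$ form a basis of a Lie algebra $\g$ over $K$. For a $K$-subspace $\fri\subset\g$, let $L_{\fri}$ consist of the germs of $L$ whose coefficients satisfy the linear equations of $\fri$. If $\fri$ is an ideal, then so is $L_{\fri}$. In a maximal chain of ideals of $\g$ choose neighbors $\fri'\subset\fri$ with $\gw L_{\fri'}<d=\gw L_{\fri}$. If $\fri/\fri'$ is commutative, Lemma~\ref{lem:comm} finishes the proof.

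Otherwise $\fri/\fri'$ is simple and is a direct summand of $\g/\fri'$. Let $u_j$ be the component of $v_j$ in this summand, and let the field $K'$ be its centroid. The words in $\ad v_1,\dots,\ad v_s$ span the matrix algebra $\End_{K'}(\fri/\fri')$ over $K$. By the theorem of Formanek and Razmyslov~\cite{rowen}, there is a multilinear non-commutative polynomial $c$ with integer coefficients whose values on this matrix algebra are scalar and not all zero. Consider the operators
\[
T(w)=c(a\circ\ad w\circ b,\,a_2,\dots,a_l)\,v_j,
\]
where $a,b,a_2,\dots,a_l$ are such words. They are $K$-linear, and they map $L_{\fri}$ to $L_j=L_{K'u_j+\fri'}$.

If $w\in\fri\setminus\fri'$, the products $a\circ\ad w\circ b$ span the matrix algebra, so some $T(w)$ is non-zero. Hence finitely many of the operators $T$ have their common kernel in $\fri'$. By (R2), some $L_j$ has growth $d$. Since $[L_j,L_j]\subset L_{\fri'}$, Lemma~\ref{lem:comm} applies again.
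\end{proof}

\begin{lem}\label{lem:prim}
Suppose that $\g_p$ is infinite-dimensional and primitive for a dense set of points $p$. After shrinking, there are a Cartan algebra $\s$, coordinates $x\in\K^n$ along the orbits, and $\K$-valued functions $f=(f_1,\dots,f_r)$ of $z$ with $\K$-independent differentials, with the following property. The fields $w(x,f)$ that are $\K$-analytic in $(x,f)$ and are of type $\s$ for each fixed $f$ form an ideal $L_0$ of $L$.
\end{lem}
\begin{proof}
After shrinking, the fiber $1$-jets of commutators of fields of $L$ span a vector bundle. Let $L_0$ consist of the fields of $L$ whose fiber $1$-jets lie in it. It contains $[L,L]$, so it is an ideal. By the Cartan theorem, the fiber algebras of $L_0$ are Cartan algebras at a dense set of points.

There are finitely many possible types, and they are distinguished by their linear isotropy. By analytic choice and Lemma~\ref{lem:spread}, we may assume that the type $\s$ is constant and that the orbits carry the corresponding $L_0$-invariant structure. This is an almost complex structure if $\K=\C$, together with a volume form, a $2$-form or a hyperplane field when $\s$ requires one. At a dense set of points its Taylor series is invariant under $\s$, so the structure is integrable. The analytic Newlander--Nirenberg and Darboux theorems with parameters give coordinates $x\in\K^n$ in which it is standard.

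Thus every section of $L_0$ is a family $w(x,z)$ of fields of type $\s$. If $\K=\C$, we regard it as a holomorphic field and extend it to complex values of $z$. From now on everything is $\K$-analytic in $(x,z)$.

Choose sections $v_1,\dots,v_n$ of $L_0$ that are pointwise independent over $\K$. For $u=\sum u^iv_i\in L_0$, call the $u^i$ \emph{coefficient functions}. Fix a regular point $p$ with fiber algebra $\s$ near which the differentials of the coefficient functions span a space of constant dimension. Their common kernel is a foliation $H$ near $p$. The identity
\[
[w,u]=\sum w(u^i)v_i+\sum u^i[w,v_i]
\]
shows that $w(u^i)$ is a polynomial in coefficient functions. Hence all $w\in L_0$ are projectable along $H$.

A vector of $H_p$ is killed by the linear isotropy algebra, so no non-zero vector of $H_p$ is tangent to the orbit. Therefore $H$ has a transversal $M'$ through $p$ that is a union of orbits. Let $(x,f)$ be coordinates on $M'$, where $f$ labels the orbits and $f(p)=0$, and extend them to be constant along $H$. In these coordinates every germ of $L_0$ at $p$ has the form $w(x,f)$ stated in the lemma.

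It remains to prove that the algebra $\fL$ of formal solutions at $p$ is all of $\s[[f]]$. Consider the closed $\s$-submodule
\[
J=\bigl\{(\p_{f_1}w,\dots,\p_{f_r}w)|_{f=0}\ \bigm|\ w\in\fL,\ w|_{f=0}=0\bigr\}\subset\s^r .
\]
Suppose that $J\ne\s^r$, and take a minimal set of components onto which $J$ does not project surjectively. By simplicity, one of these components is a continuous equivariant function of the others. So $J$ satisfies a non-trivial relation $\sum\zeta_iw_i=0$ with $\zeta_i\in\K$.

Put $\zeta=\sum\zeta_i\p_{f_i}$. Then $w|_{f=0}\mapsto[\zeta,w]|_{f=0}$ is a well-defined continuous derivation of $\s$. It equals $-\ad A$ for some formal field $A$ on the orbit. The field $\zeta+A$ commutes with $\fL$ along the orbit, so its value at $p$ kills all coefficient functions. This is a non-zero vector in $H_p\cap T_pM'$, which is impossible.

So $J=\s^r$. Taking brackets and using that $[\s,\s]$ is dense in $\s$, we see that every $f^\alpha a$ with $a\in\s$ is the lowest term in $f$ of an element of $\fL$. As $\fL$ is closed, $\fL=\s[[f]]$.
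\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
The two cases exclude each other, because the algebra in (2) has no infinite-dimensional commutative subalgebra. Call $L$ \emph{thin} if over no open set does it contain a commutative Lie equation of positive growth. It suffices to prove that the following two statements hold after shrinking:
\begin{itemize}
\item[(A)] $L$ contains a commutative Lie equation of growth $\ge\lfloor d/2\rfloor$;
\item[(B)] if $L$ is thin, then it has the form (2).
\end{itemize}
We use induction on the orbit dimension $m$. If the dimensions of the spaces of fiber jets are bounded, in particular if $m=0$, both statements follow from Lemma~\ref{lem:fin}. Otherwise, by Baire's theorem, $\g_p$ is infinite-dimensional for a dense set of points $p$. There are two cases.

\emph{Case 1: the points where $\g_p$ is not primitive are nowhere dense.} Apply Lemma~\ref{lem:prim}. A field tangent to the orbits that commutes with the polynomial fields of degree $\le2$ in $\s$ is zero. Brackets with these fields therefore embed $L$ into a finite power of $L_0$, and $d=\gw L_0=n+r$.

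If $\s$ consists of all fields or of the divergence-free ones, then $L_0$ contains the commuting fields $h(x_2,\dots,x_n,f)\p_{x_1}$. In the Hamiltonian and contact cases it contains the commuting fields with generating functions $h(q_1,\dots,q_l,f)$, where $l=\lfloor n/2\rfloor$ and the $q_i$ are the position variables of a Darboux system. In all cases we get a commutative Lie equation of growth at least $\lfloor n/2\rfloor+r$. This proves (A).

If $L$ is thin, then $n=1$ and $r=0$. So $L_0$ is a Witt equation with zero centralizer in $L$, and $L=L_0$ by Lemma~\ref{lem:witt}(1).

\emph{Case 2: the points where $\g_p$ is not primitive are somewhere dense.} At such a point there is a subspace $0\ne U_p\ne V_p$ for which the fields of $\g_p$ with value in $U_p$ form a subalgebra. This is a semialgebraic condition on the fiber $1$-jets. Analytic choice and Lemma~\ref{lem:spread} give an $L$-invariant distribution $U\subset V$ that has this property at every point.

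The distribution $U$ is involutive. Indeed, given sections $X,Y$ of $U$, choose $v,w\in L_p$ with the same values at $p$. Then $[X-v,Y-w](p)=0$, so
\[
[X,Y](p)=\bigl([v,Y]+[X,w]-[v,w]\bigr)(p)\in U_p.
\]
Thus $L$ is projectable to the local leaf space of $U$. Both the kernel $L'$ and the image $\bar L$ have orbits of dimension less than $m$.

We prove (A). If $\gw L'=d$, apply the induction hypothesis to $L'$. Otherwise take $C\subset L$ as in Lemma~\ref{lem:comm}. We are done if the commutative equation $B=C\cap L'$ has growth $\ge\lfloor d/2\rfloor$, so assume that it does not. The image $\bar C$ has growth $d$, and by induction it contains a commutative equation of growth $\ge\lfloor d/2\rfloor$. The preimage of this equation in $C$ has the same growth, and its commutators lie in $B$. The second part of Lemma~\ref{lem:comm} gives (A).

We prove (B). By induction, $L'=\cW_1\oplus\dots\oplus\cW_k\oplus\f'$. Each $\cW_i$ is an ideal of $L$, since
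\[
[L,\cW_i]=[L,[\cW_i,\cW_i]]\subset[L',\cW_i]\subset\cW_i.
\]
By Lemma~\ref{lem:witt}(1), $L=\cW_1\oplus\dots\oplus\cW_k\oplus C$, where $C$ is the common centralizer of the $\cW_i$. The kernel of $C\to\bar C$ is $\f'$, so $\bar C$ is thin by Lemma~\ref{lem:comm}. By induction, $\bar C$ has the form (2). By Lemma~\ref{lem:witt}, its Witt summands lift to Witt equations that are direct summands of $C$. Their common centralizer in $C$ has finite-dimensional kernel and finite-dimensional image, so it is finite-dimensional. This proves (B).
\end{proof}

\section{Distributions of infinite type}
Both normal forms follow the same pattern. Let $N$ and $P$ be manifolds, let $\pi\colon N\times P\to N$ be the projection, and let $\theta$ be a $1$-form on $N\times P$ with values in a real vector space $W$. Assume that $\theta$ is surjective on the tangent spaces to $P$. Any subbundle $\cE\subset TN\oplus W$ over $N$ defines a distribution
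\begin{equation}\label{eq:ext}
D_{\cE}=\{\xi\in T(N\times P)\mid(\pi_*\xi,\theta(\xi))\in\cE\}.
\end{equation}
We assume that the projection $D'\subset TN$ of $\cE$ and the intersection $E=\cE\cap W$ have constant rank. We regard $D_{\cE}$ as an extension of the distribution $D'$.

For a \emph{linear extension}, take $P=W=\R^r$ with coordinate $u$ and put $\theta=du+Au$, where $A$ is a matrix-valued $1$-form on $N$. For a function $s\colon N\to\R^r$, the field $s\,\p_u$ is a symmetry of $D_{\cE}$ if and only if
\begin{equation}\label{eq:lin}
(ds+As)(D')\subset E.
\end{equation}
We call \eqref{eq:lin} the \emph{associated system}. The Cartan distribution of any formally integrable linear system is a linear extension, with $D'=TN$ and with $E$ equal to the symbol of the system.

For a \emph{Liouville extension}, take for $P$ the manifold $F^k$ of $k$-jets
\[
\varphi(t)=y_0+y_1t+\dots+y_kt^k,\qquad y_i\in\K,\quad y_1\ne0,
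\]
of parametrizations of $\K$. Put $W=\K^k$ and define $\theta=(\theta_0,\dots,\theta_{k-1})$ by
\[
\theta_0+\theta_1t+\dots+\theta_{k-1}t^{k-1}\equiv\frac{dy_0+t\,dy_1+\dots+t^k\,dy_k}{\varphi'(t)}\pmod{t^k}.
\]
We require only that $E\ne W$. The form $\theta$ is invariant under $\varphi\mapsto\psi\circ\varphi$, so $\Vect(\K)$ acts by symmetries for every choice of $N$ and $\cE$.

We write $D\times\R^s$ for the preimage of $D$ under the projection $M\times\R^s\to M$. We can now state the main result.

\begin{thm}\label{thm:2}
Let $D$ be an analytic distribution on a connected manifold. Suppose that its symmetry algebra at some point is infinite-dimensional, and let $d=\gw\sym(D)$. Near a generic point exactly one of the following holds:
\begin{enumerate}
\item $D$ is equivalent to a linear extension whose associated system has growth at least $\max(1,\lfloor d/2\rfloor)$;
\item $D\times\R^s$ is equivalent to a Liouville extension for some $s\ge0$, and
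\[
\sym(D)\cong\Vect(\R)^a\oplus\Vect(\C)^b\oplus\f,\qquad a+b\ge1,\quad\dim\f<\infty.
\]
\end{enumerate}
Conversely, suppose that $D$ is a linear extension whose associated system has positive growth, or that $D\times\R^s$ is a Liouville extension. Then the symmetry algebra of $D$ at a generic point is infinite-dimensional.
\end{thm}
\begin{proof}
We have $d\ge1$. Apply Theorem~\ref{thm:1} to $L=\sym(D)$.

In the first case let $C\subset L$ be the commutative equation. Near a generic point choose sections of $C$ that frame its orbits, and coordinates $(x,u)\in N\times\R^r$ in which they are $\p_{u^1},\dots,\p_{u^r}$. Every section of $C$ then has the form $s(x)\p_u$. Since $D$ is invariant under translations in $u$, it has the form \eqref{eq:ext} with $\theta=du$. The associated system contains $C$, which gives the bound on its growth.

In the second case $L$ has the stated form and contains a Witt equation $h\mapsto X_h$. Choose $k$ greater than the order of this operator. Let $\tilde M\subset M\times F^k$ be the submanifold $y=y_0$. The algebra $\Vect(\K)$ acts on $\tilde M$ diagonally and preserves the preimage $\tilde D$ of $D$. Locally $\tilde D$ is $D\times\R^s$.

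The field induced by $h$ on $F^k$ vanishes at a point exactly when the $k$-jet of $h$ vanishes at $y_0$, and then $X_h$ vanishes on $y=y_0$ too. So the orbits in $\tilde M$ project to $F^k$ by local diffeomorphisms. Hence locally $\tilde M=N\times F^k$, with trivial action on $N$.

The kernel of $(\pi_*,\theta)$ consists of the values of those fields for which the $(k-1)$-jet of $h$ vanishes at $y_0$. These vectors project to zero in $M$, so they lie in $\tilde D$. Therefore $\tilde D$ is the preimage under $(\pi_*,\theta)$ of a family of subspaces of $TN\oplus W$. By invariance this family is constant along $F^k$, that is, $\tilde D=D_{\cE}$.

If $E=W$, then $X_1$ is a symmetry lying in $D$, and so is $gX_1$ for every function $g$. The multiples of $X_1$ by its first integrals commute. Since $L$ has no infinite-dimensional commutative subalgebra, this forces $\dim M=1$ and $D=TM$. In this trivial case, and in no other, the condition $E\ne W$ has to be waived, and we count $TM$ on a curve among the Liouville extensions.

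The two cases exclude each other, because the solutions of \eqref{eq:lin} give commuting symmetries.

The converse is clear for linear extensions. Let $D\times\R^s$ be a Liouville extension. If $D$ has a non-zero Cauchy characteristic near a generic point, then all its multiples by functions are symmetries. Otherwise the factor $\R^s$ is the Cauchy foliation of $D\times\R^s$, so the action of $\Vect(\K)$ descends to $M$. The descended action is non-trivial because $E\ne W$, and so it is faithful by simplicity.
\end{proof}

The normal forms give an obstruction that can be checked by differentiation alone.

\begin{cor}\label{cor:1}
Let $D$ be an analytic bracket-generating distribution without Cauchy characteristics, and let $\dim\sym(D)=\infty$. Near a generic point there are complex distributions $F\subset D^{\C}\subset\hat D$, each of codimension~$1$ in the next, and a non-vanishing section $Y$ of $F$, such that
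\[
[Y,F]\subset F,\qquad[Y,\hat D]\subset\hat D.
\]
\end{cor}
\begin{proof}
In both cases we put $\hat D=D^{\C}+[Y,D^{\C}]$. It is larger than $D^{\C}$, as there are no Cauchy characteristics.

Consider case (1), where we may take $A=0$. The complex characteristic variety of \eqref{eq:lin} is non-zero, and it is involutive~\cite{gab}. It is not contained in the annihilator of $D'$, because $D'$ is bracket-generating. So we can choose analytically a complex covector $\xi(x)$ with $\xi|_{D'}\ne0$ and a vector $e(x)\in\C^r\setminus\{0\}$ such that $\xi\otimes e$ is killed by the symbol of every first-order consequence of \eqref{eq:lin}.

Let $\beta$ be a section of the annihilator of $E$, and let $X,X'$ be sections of $D'$. The equations $\beta(Xs)=0$ give $e\in E^{\C}$. They also imply
\[
\beta([X,X']s)+(X\beta)(X's)-(X'\beta)(Xs)=0,
\]
whence $\beta(Xe)\,\xi(X')=\beta(X'e)\,\xi(X)$. Thus $Xe\in E^{\C}$ whenever $\xi(X)=0$. Put $Y=e\,\p_u$ and $F=D^{\C}\cap\ker\xi$. A section of $D$ that is independent of $u$ and projects to $X$ has bracket $(Xe)\p_u$ with $Y$, and this bracket commutes with $Y$. The claim follows.

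In case (2) write $X_h=\sum_{j=0}^kh^{(j)}(y)Z_j$ with $Z_k\ne0$. For $\K=\C$ use $\frac12(X_h-iX_{ih})$ in place of $X_h$. Since $D$ is bracket-generating, $dy|_D\ne0$. Take a section $X$ of $D$. The coefficients of $h^{(k+1)}$ and $h^{(k)}$ in $[X_h,X]$ give
\[
Z_k\in D^{\C},\qquad[Z_k,X]\equiv(Xy)Z_{k-1}\pmod{D^{\C}},
\]
where $Z_{-1}=0$. So $k\ge1$, and hence $Z_ky=0$. The coefficient of $h^{(k)}g^{(k-1)}$ in $[X_h,X_g]=X_{hg'-h'g}$ shows that $[Z_k,Z_{k-1}]$ is a multiple of $Z_k$. Now $Y=Z_k$ and $F=D^{\C}\cap\ker dy$ have the required properties.
\end{proof}

\begin{rem}
The distributions $F$ and $\hat D$ descend to the space of complex trajectories of $Y$, and $D^{\C}$ becomes the tautological distribution on the bundle of projective lines $\mathbb P(\hat D/F)$. In rank $2$ this is the Cartan prolongation, and Corollary~\ref{cor:1} is the deprolongation step that leads to the Goursat normal form.
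\end{rem}

\section{Examples}
\subsection{Second order equations in the plane}
A hyperbolic or elliptic equation of second order carries a Cartan distribution of rank $4$ on a $7$-dimensional manifold. The symmetries of this distribution are the contact symmetries of the equation. For the three equations below they are classical, see~\cite{ibr}.

For $u_{xy}=u$ the symmetry algebra is an extension of a finite-dimensional algebra by the commutative ideal of solutions. It contains no copy of $\Vect(\K)$. So linear extensions cannot be omitted from Theorem~\ref{thm:2}.

For $u_{xy}=e^u$ the symmetries are
\[
g(x)\p_x+h(y)\p_y-\bigl(g'(x)+h'(y)\bigr)\p_u .
\]
This is case (2) with $(a,b)=(2,0)$. To see the normal form, let $N$ have coordinates $x$, $p=u_x$, $r=u_{xx}$, and put
\[
y_0=y,\quad y_1=e^{-u},\quad y_2=-\tfrac12u_ye^{-2u},\quad y_3=\tfrac16(2u_y^2-u_{yy})e^{-3u}.
\]
The Cartan distribution is then given on $N\times F^3$ by
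\[
\theta_0=dp-r\,dx,\qquad\theta_1=-p\,dx,\qquad\theta_2=-\tfrac12\,dx.
\]

For $u_{xx}+u_{yy}=e^u$ the symmetry algebra is $\Vect(\C)$, so $(a,b)=(0,1)$. Thus Liouville extensions are needed over both fields.

\subsection{Products}
Take the product of $a$ copies of the second distribution and $b$ copies of the third. Its complexified Levi bracket $\wedge^2D\to D^2/D$ is a direct sum of Heisenberg brackets. The summands are the maximal subspaces consisting of vectors of rank at most $1$, so every infinitesimal symmetry preserves each of them. It therefore preserves the distribution of each factor and the foliation generated by it. Hence the symmetry algebra of the product is $\Vect(\R)^a\oplus\Vect(\C)^b$, and all pairs $(a,b)$ occur.

\subsection{Contact distributions}
The symmetries of the contact distribution in dimension $2n+1$ have growth $d=2n+1$. Let $C$ be a non-zero commutative Lie equation of contact fields. Near a generic point one of its sections is the Reeb field of some contact form. The generating functions of the other sections are then Poisson commuting functions on the $2n$-dimensional space of Reeb trajectories. At most $n$ of them are functionally independent, so $\gw C\le n$. Thus the bound $\lfloor d/2\rfloor$ in Theorems~\ref{thm:1} and~\ref{thm:2} is attained for every odd $d\ge3$.

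\subsection{Remarks}
1. Let $\Delta$ be a distribution with growth vector $(2,3,5)$, and let $D=\Delta^2$. The symbol of $D$ is that of $J^1(\R,\R^2)$, and every non-zero section of $\Delta$ is a weak characteristic of $D$. So the criteria based on the symbol give no information. Corollary~\ref{cor:1} does detect that $\sym(D)$ is finite-dimensional. Indeed, $F$ would be an involutive plane field in $D^{\C}$, while the only plane field with $[F,F]\subset D^{\C}$ is $\Delta^{\C}$.

2. Theorem~\ref{thm:1} applies equally to the point or contact symmetries of an analytic system of differential equations, and to the infinitesimal automorphisms of an analytic geometric structure. Infinite-dimensional commutative symmetry algebras are the basis of the linearization criterion of Kumei and Bluman~\cite{kb}. Theorem~\ref{thm:1} lists all symmetry algebras that contain no such subalgebra.

3. Theorem~\ref{thm:2} gives normal forms, and it does not decide when two of them are equivalent. Analyticity is used to solve the auxiliary linear systems, which may fail to be locally solvable in the smooth category. We do not know whether Theorem~\ref{thm:2} holds for $C^\infty$ distributions.

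\end{document}
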